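\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bdy}{\partial}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\calS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A $6$--theorem for Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a Dehn filling of a cusped hyperbolic $3$--manifold $X$. We show that if the filling slopes are longer than $6g$, then each core curve is isotopic into every genus $g$ Heegaard surface of $M$. If the longitudes are also longer than $6(g-1)$, then every such surface is isotopic to a Heegaard surface of $X$. This improves the bounds $2\pi(2g-1)$ and $6(2g-3)$ of Futer and Purcell. The bound on longitudes is optimal for every $g\geq2$, and the bound on filling slopes is within $4$ of optimal for every $g\geq3$.
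\end{abstract}

\maketitle

\section{Introduction}

A Heegaard surface of a cusped hyperbolic $3$--manifold remains a Heegaard surface after Dehn filling. Moriah and Rubinstein \cite{MR}, Rieck \cite{Rieck}, and Rieck and Sedgwick \cite{RS1,RS2} showed that most fillings have no other Heegaard surfaces of bounded genus. Futer and Purcell \cite[Theorem 1.1]{FP} turned this into a criterion on lengths. For surfaces of genus $g$, it suffices that the filling slopes be longer than $2\pi(2g-1)$ and their longitudes longer than $6(2g-3)$. Their proof uses minimal surfaces, through an assertion of Pitts and Rubinstein that was later established by Ketover, Liokumovich and Song \cite{KLS}. To our knowledge, their constants have not been improved since.

In this paper we find the best possible bound for the longitudes, and the best possible bound for the filling slopes up to an additive constant.

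\begin{theorem}\label{thm:main}
Let $X$ be an orientable hyperbolic $3$--manifold of finite volume. Let $C_1,\dots,C_k$ be disjoint horospherical neighborhoods of some of its cusps, and let $s_i$ be a slope on $\bdy C_i$. Suppose that $M=X(s_1,\dots,s_k)$ has a Heegaard surface $\Sigma$ of genus $g\geq1$.
\begin{enumerate}
\item\label{i:level} If $\ell(s_i)>6g$ for all $i$, then the core $\gamma_i$ of each filling solid torus is isotopic into $\Sigma$.
\item\label{i:core} If moreover every longitude of every $s_i$ is longer than $6(g-1)$, then $\Sigma$ is isotopic in $M$ to a Heegaard surface for $X$.
\end{enumerate}
\end{theorem}

Here $\ell$ denotes geodesic length on the Euclidean torus $\bdy C_i$, and a \emph{longitude} of $s_i$ is a slope meeting $s_i$ once. Cusp neighborhoods are open, so tangencies are allowed. As in \cite{FP}, part \eqref{i:level} concerns one core at a time.

Both bounds in \cite{FP} grow at least as fast as $12g$. The next result shows that $6g$ is the true rate.

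\begin{theorem}\label{thm:sharp}\
\begin{enumerate}
\item\label{i:sharp-long} For every $g\geq2$, there is a one-cusped hyperbolic manifold $X$ with no Heegaard surface of genus $g$, and there are arbitrarily long slopes $s$ whose shortest longitude has length exactly $6(g-1)$, such that $X(s)$ has a Heegaard surface of genus $g$.
\item\label{i:sharp-mer} For every $g\geq3$, there is a two-cusped hyperbolic manifold $X$ with a slope $s_1$ of length $6g-4$ and arbitrarily long slopes $s_2$, such that $X(s_1,s_2)$ has Heegaard surfaces of genus $g$, but $\gamma_1$ is not isotopic into any of them.
\end{enumerate}
\end{theorem}

Thus the constant in Theorem \ref{thm:main}\eqref{i:core} cannot be lowered, nor can the strict inequality be relaxed. For $g\geq3$, the best constant in Theorem \ref{thm:main}\eqref{i:level} lies between $6g-4$ and $6g$. We do not determine its exact value.

Our main tool is an estimate for surfaces in the unfilled manifold. Let $X_0$ be the complement in $X$ of disjoint horospherical neighborhoods of all the cusps. For a properly embedded surface $S\subset X_0$, let $\ell(\bdy S)$ be the sum of the geodesic lengths of its boundary curves. The $6$--Theorem of Agol \cite{Agol} and Lackenby \cite{La1} rests on the inequality $\ell(\bdy S)\leq6\abs{\chi(S)}$ for essential surfaces. We extend this inequality to a class of compressible surfaces.

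\begin{define}\label{def:si}
A surface is \emph{colored} if the components of its complement are labeled \emph{upper} or \emph{lower}, and the label changes across each component of the surface. Following \cite{BDS}, a colored surface is \emph{$\bdy$--strongly irreducible} if it has a compressing or $\bdy$--compressing disk on each side, and every such disk on the upper side meets every such disk on the lower side.
\end{define}

\begin{theorem}\label{thm:si}
Let $S\subset X_0$ be a $\bdy$--strongly irreducible surface without sphere components, whose boundary curves are essential in $\bdy X_0$. Then
$$\ell(\bdy S)\leq6\abs{\chi(S)}.$$
\end{theorem}

The proof of Theorem \ref{thm:main} has three main steps, none of which uses minimal surfaces.

First, in Section \ref{sec:normal}, we prove the same inequality for every normal surface in the Epstein--Penner decomposition of $X$. Such a surface may be compressible, so the pleated surface argument of \cite{Agol,La1} does not apply in $X$. Instead, we unfold the polyhedra that the surface visits into a CAT$(-1)$ complex, and pleat the surface there.

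Second, in Section \ref{sec:sweep}, we deduce Theorem \ref{thm:si} using Gabai's thin position \cite{Gabai}. This step is a variant of the almost normal surface theory of Rubinstein and Stocking. The closest versions are in \cite{BDS,Coward,La2}.

Third, in Section \ref{sec:core}, we show that if a core is not isotopic into $\Sigma$, then compressing $\Sigma$ leads to a surface that violates one of these inequalities. This is in the spirit of the thin position arguments of Rieck \cite{Rieck} and Hayashi--Shimokawa \cite{HS}, and proves Theorem \ref{thm:main}\eqref{i:level}.

Part \eqref{i:core} follows in Section \ref{sec:finish}, by the method of \cite[Section 5]{FP} with a sharper count. Section \ref{sec:examples} contains the examples.

\section{Normal surfaces and slope length}\label{sec:normal}

Throughout the paper, surfaces are orientable. We choose small neighborhoods of any cusps not among the $C_i$. In Sections \ref{sec:normal}--\ref{sec:finish}, we shrink the cusp neighborhoods slightly to remove tangencies. This is harmless, because our hypotheses are strict inequalities and our length estimates pass to the limit.

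We will use the following form of \cite[Theorem 5.1]{Agol} and \cite[Lemma 3.3]{La1}.

\begin{theorem}[Agol, Lackenby]\label{thm:AL}
Let $S\subset X_0$ be an incompressible surface, no component of which is a sphere, a disk, or a boundary-parallel annulus. Then $\ell(\bdy S)\leq6\abs{\chi(S)}$.
\end{theorem}

The cusp neighborhoods lift to disjoint horoballs $B_v\subset\HH^3$, indexed by their points at infinity. Epstein and Penner \cite{EP} construct a $\pi_1X$--invariant tiling of $\HH^3$ by convex, finite-sided ideal polyhedra. Each polyhedron has a \emph{center}: a point of $\HH^3$ equidistant from the horoballs at all of its vertices.

\begin{lemma}\label{lem:EP}
A cell of the tiling meets $B_v$ only if $v$ is one of its vertices. A polyhedron with vertex $v$ meets $B_v$ in the cone from $v$ over a convex polygon in $\bdy B_v$ of diameter less than $2$.
\end{lemma}

\begin{proof}
Let $B_v$ be the region above height $1$ in the upper half-space, and let $P$ be a polyhedron with vertex $v$ and center $o$. For any other vertex $w$ of $P$, the points equidistant from $B_v$ and $B_w$ form a hemisphere about $w$ of radius at most $1$. This hemisphere contains $o$. Hence all these vertices lie in a disk of radius less than $1$ about the vertical projection of $o$, and their convex hull misses $B_v$. This proves the second assertion. The resulting cones tile $B_v$, which proves the first.
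\end{proof}

Give each edge of the dual graph of $\bdy P$ a length equal to the corresponding exterior dihedral angle of $P$. By a theorem of Rivin \cite{Rivin}, every simple cycle in this graph has length at least $2\pi$, and the cycle around a vertex has length exactly $2\pi$.

\begin{lemma}\label{lem:angles}
Let $\delta$ be a nontrivial path without backtracking in the dual graph of $\bdy P$.
\begin{enumerate}
\item If $\delta$ is closed, its length is at least $2\pi$.
\item If $\delta$ starts and ends at faces containing a vertex $v$, and the first edge it crosses does not contain $v$, then its length is at least $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\delta$ visits a face twice, it contains a simple cycle. Otherwise, follow it until it first returns to a face containing $v$. This subpath closes up to a simple cycle using at most half of the cycle around $v$.
\end{proof}

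By Lemma \ref{lem:EP}, $X_0$ is a union of truncated polyhedra. These meet $\bdy X_0$ in \emph{cusp polygons}. We reserve the words \emph{face} and \emph{edge} for the truncations of the original faces and edges. Thus the sides of a face alternate between edges and \emph{cusp sides}.

\begin{define}
A properly embedded surface $S\subset X_0$, transverse to the decomposition, is \emph{normal} if it meets each face in arcs that join distinct, non-adjacent sides, and meets each truncated polyhedron in disks, each of which meets a face.
\end{define}

A disk is allowed to cross the same edge or cusp polygon many times.

\begin{theorem}\label{thm:normal}
A connected normal surface $S$ satisfies $\chi(S)\leq0$ and $\ell(\bdy S)\leq6\abs{\chi(S)}$.
\end{theorem}

The first assertion is the combinatorial area argument of Casson and Lackenby; see \cite{FG,La1}. If a compact surface is cut into disks, with corner angles summing to $2\pi$ at interior vertices and to $\pi$ at boundary vertices, then
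\begin{equation}\label{eq:GB}
-2\pi\chi=\sum_D\big((\text{sum of the exterior angles of }D)-2\pi\big).
\end{equation}
For $S$, use dihedral angles at the corners on edges, and right angles at the corners on $\bdy S$. Every summand is non-negative. This is clear if $D$ has two or more sides in cusp polygons, and follows from Lemma \ref{lem:angles} otherwise. So $\chi(S)\leq0$. For the second assertion, we may assume $\bdy S\neq\emptyset$.

The universal cover $\widetilde S$ maps equivariantly to $\HH^3$. It is divided into \emph{disks}, \emph{arcs} and \emph{points}, which map into polyhedra, faces and edges respectively. The \emph{label} of a disk, arc or point is this closed cell of the tiling, not truncated. Let $G\subset\widetilde S$ be the dual complex, which has a vertex for each disk, an edge for each arc, and a $2$--cell for each point. It is a deformation retract of $\widetilde S$. If $x$ is a cell or an ideal vertex of the tiling, let $G_x\subset G$ be the subcomplex dual to the disks, arcs and points whose labels contain $x$.

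\begin{lemma}\label{lem:cycles}
For each ideal vertex $v$, the disk in $G$ bounded by a simple cycle of $G_v$ is contained in $G_v$. In particular, the components of $G_v$ are simply connected.
\end{lemma}

\begin{proof}
Otherwise, the cycle encloses a component of the union of those disks, arcs and points whose labels do not contain $v$. Fill in the holes of this component to get a compact contractible subcomplex $Q$ in the interior of $\widetilde S$. Every point on the frontier of $Q$ has a label not containing $v$, and every arc leaving $Q$ has a label containing $v$.

Apply \eqref{eq:GB} to a regular neighborhood $N$ of $Q$, with right angles where arcs meet $\bdy N$. The disks of $Q$ contribute non-negative terms by Lemma \ref{lem:angles}(1). Every other piece of $N$ has two right angles, and its remaining exterior angles sum to at least $\pi$ by Lemma \ref{lem:angles}(2). Thus $\chi(N)\leq0$, although $N$ is a disk.
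\end{proof}

We now unfold the polyhedra. For each disk of $\widetilde S$, take a separate copy of its label. For each arc, glue the copies belonging to the two adjacent disks along the label of the arc. Let $Z$ be the resulting space, with its path metric. The group $\pi_1S$ acts isometrically on $Z$, and there is an equivariant, length-preserving map $p\colon Z\to\HH^3$. The preimages of a point in the interior of a cell $x$ correspond to the components of $G_x$.

\begin{lemma}\label{lem:cat}
$Z$ is a complete CAT$(-1)$ space.
\end{lemma}

\begin{proof}
Only finitely many shapes of cells occur over a compact subset of $\HH^3$. Hence $Z$ is complete, and its curvature can be tested by the link condition \cite[Chapters I.7 and II.5]{BH}. Near an interior point of a face, $Z$ is a union of half-balls glued along a disk, so the condition holds there.

Consider a point over an edge $e$ with ideal endpoints $v,w$, corresponding to a component $A$ of $G_e=G_v\cap G_w$. Its link transverse to $e$ is a metric graph. This graph has one segment for each vertex of $A$, whose length is a dihedral angle and hence less than $\pi$. The edges of $A$ prescribe how the ends of the segments are identified.

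By Lemma \ref{lem:cycles}, every simple cycle in $A$ bounds a disk in $A$. A normal arc has at most one endpoint on $e$, so no edge of $A$ lies in two $2$--cells of $A$. Thus every simple cycle bounds a single $2$--cell. It follows that $A$ consists of $2$--cells and single edges, joined at vertices in the pattern of a tree. In the link, a $2$--cell gives a circle of length $2\pi$, and a single edge gives an interval made of two segments. These pieces are glued along segments in the pattern of a tree. A segment shorter than $\pi$ is convex in a CAT$(1)$ graph, so the link is CAT$(1)$ by the gluing theorem \cite[II.11.1]{BH}. Hence $Z$ is locally CAT$(-1)$.

If two polyhedra of $Z$ share a point, they are joined by a path in $G$ all of whose polyhedra and faces contain that point. Therefore every loop in $Z$ is homotopic to the image of a loop in $G$, and $Z$ is simply connected. The lemma follows from the Cartan--Hadamard theorem \cite[II.4.1]{BH}.
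\end{proof}

A \emph{horoball of $Z$} is a component of some $p^{-1}(B_v)$. By Lemma \ref{lem:EP}, these correspond to the components of the complexes $G_v$. Each has the form $\Lambda\times[0,\infty)$ with metric $e^{-2t}ds_\Lambda^2+dt^2$, where $\Lambda$ is a complex of Euclidean cusp polygons. We call $t$ the \emph{height}. The vertical rays in a horoball are geodesics, since they project to geodesics, and they are mutually asymptotic. Points at height $t$ in distinct horoballs are at distance at least $2t$. Thus two distinct horoballs determine distinct points at infinity, and are joined by a unique geodesic line, which is vertical inside both.

Each boundary line of $\widetilde S$ runs parallel to a path in some $G_v$, and so determines a horoball of $Z$. Different lines can determine the same horoball. The second half of the following proof deals with this possibility.

\begin{proof}[Proof of Theorem \ref{thm:normal}]
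Call an essential arc in $S$ \emph{degenerate} if the two ends of a lift determine the same horoball of $Z$. Choose a maximal family of disjoint, non-parallel degenerate arcs. Let $R$ be a regular neighborhood of the union of $\bdy S$ with this family, together with all complementary disks. Let $S'$ be the closure of $S\smallsetminus R$. The curves of $\bdy S'$ are essential, and
\begin{equation}\label{eq:split}
\abs{\chi(S)}=\abs{\chi(R)}+\abs{\chi(S')}.
\end{equation}

Each component of the preimage of $R$ in $\widetilde S$ determines a single horoball, which is preserved by the stabilizer of that component. Thus a lift of a curve $c\subset\bdy S'$ determines a horoball $\Lambda\times[0,\infty)$, preserved by a generator $u_c$ of the stabilizer of the lift. Set
$$\tau(c)=\inf_{x\in\Lambda}d_\Lambda(x,u_cx).$$

\begin{claim}\label{claim:pleat}
$\sum_{c\subset\bdy S'}\tau(c)\leq6\abs{\chi(S')}$.
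\end{claim}

\begin{proof}[Proof of claim]
Consider a component $Y$ of $S'$. By maximality of the family, the two ends of any simple essential arc in $Y$ determine distinct horoballs. If $Y$ is an annulus, then $u_c$ preserves two distinct horoballs. So it fixes the line between them pointwise, and $\tau(c)=0$.

Otherwise, choose an ideal triangulation of the interior of $Y$. Each lifted edge determines a line in $Z$ joining two horoballs. Record the length of the part of this line between the horoballs. Glue ideal hyperbolic triangles to obtain a complete hyperbolic structure on the interior of $Y$, with horocycles about the punctures, in which the edges have these same truncated lengths. Map the lifted edges isometrically to their lines in $Z$, matching the heights.

This map does not increase distances between points on the boundary of one ideal triangle. To see this, apply the CAT$(-1)$ inequality to three points at height $t$ on vertical rays in the three horoballs, and let $t\to\infty$. By subdividing geodesics, we see that the map does not increase the distance in $\HH^2$ between any two points on lifted edges.

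It follows that the horocycles bound disjoint embedded open cusp neighborhoods in $Y$. If not, shrink them uniformly until they do. A point of tangency then gives a simple essential arc whose signed length $d$ between the original horocycles is negative. Take points at height $t$ on fixed lifted edges at the two ends of a lift of this arc. They are at distance $2t+d+o(1)$, whereas their images are at distance at least $2t$, a contradiction.

By B\"or\"oczky's theorem \cite{Bo}, disjoint cusp neighborhoods occupy at most $3/\pi$ of the area of $Y$. So the horocycles have total length at most $6\abs{\chi(Y)}$. Finally, suppose that the horocycle at $c$ has length $L$. A lifted edge entering this cusp maps to a ray $\{x\}\times[0,\infty)$, and
$$d_Z\big((x,t),(u_cx,t)\big)\leq Le^{-t}.$$
Projecting a geodesic between these points down to $\Lambda$ and letting $t\to\infty$ gives $\tau(c)\leq L$.
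\end{proof}

\begin{claim}\label{claim:gates}
Every component $R_0$ of $R$ satisfies
$$\ell(\bdy S\cap R_0)\leq4\abs{\chi(R_0)}+\sum_{c\subset\bdy S'\cap R_0}\tau(c).$$
\end{claim}

\begin{proof}[Proof of claim]
Fix a component $\widetilde R_0\subset\widetilde S$ of the preimage of $R_0$. Let $\Lambda\times[0,\infty)$ be its horoball, corresponding to a component $A$ of $G_v$. Call an edge of $A$ a \emph{gate} if its dual arc has an endpoint on $\bdy B_v$. By normality, the other endpoint is neither on $\bdy B_v$ nor on an edge containing $v$. This has two consequences. First, a gate corresponds to at most one point of $\bdy\widetilde S\cap\widetilde R_0$. Second, a gate lies in no $2$--cell of $A$, so it separates $A$ by Lemma \ref{lem:cycles}. Collapsing all other cells of $A$ therefore gives a tree $T$ whose edges are the gates. The group $\pi_1R_0$ acts on $T$ without inversions.

Define an equivariant map $\psi\colon\widetilde R_0\to T$ as follows. A line of $\bdy\widetilde S$ is sent along the path of gates that it follows. A lift of a curve $c\subset\bdy S'$ is sent monotonically onto the axis of $u_c$, or to a fixed vertex if $u_c$ has one. Since $T$ is contractible, this extends equivariantly over $\widetilde R_0$. We make the extension transverse to the midpoints of the gates.

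The preimage of the midpoints descends to a compact $1$--manifold in $R_0$. Its endpoints on $\bdy S$ are the points where $\bdy S\cap R_0$ crosses faces. Say there are $n$ of these. By the first consequence above, the arc starting at any one of them must end on $\bdy S'$.

Cut $R_0$ along these $n$ arcs. Each resulting piece $Q$ contains some number $n_Q\geq1$ of the $n$ segments of $\bdy S\cap R_0$, and
$$\sum_Q\big(n_Q-\chi(Q)\big)=\abs{\chi(R_0)}.$$
If $n_Q=\chi(Q)=1$, then $Q$ is a rectangle with one side on $\bdy S$ and the opposite side on $\bdy S'$. Every other piece has $n_Q\leq2(n_Q-\chi(Q))$. Hence all but at most $2\abs{\chi(R_0)}$ of the segments lie in rectangles.

Fix $\varepsilon>0$. For each $c$ such that $u_c$ has an axis in $T$, choose a $u_c$--invariant polygonal path in $\Lambda$ whose period has length less than $\tau(c)+\varepsilon$. Use its translates for the other lifts of $c$. The polygons that the path visits can be recorded by a periodic edge path in $A$, with each edge corresponding to a point of the polygonal path on the associated cusp side. This edge path crosses every gate on the axis of $u_c$, and the first crossings occur in their order along the axis.

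Each lift of one of our $n$ arcs belongs to a gate and ends on a lift of some $c$. Mark the point of $\bdy B_v$ at which the path for that lift first crosses that gate. This gives one marked point on each cusp side crossed by a line of $\bdy\widetilde S\cap\widetilde R_0$. Join consecutive marked points by straight segments. By equivariance, these descend to closed curves in $\bdy X_0$ homotopic to $\bdy S\cap R_0$.

A segment belonging to a rectangle is no longer than the part of the chosen path between its two marked points. The sides of distinct rectangles on $\bdy S'$ have disjoint interiors, and $\psi$ is monotone there. So these segments have total length at most $\sum_c(\tau(c)+\varepsilon)$. Each remaining segment lies in a single cusp polygon, hence has length less than $2$ by Lemma \ref{lem:EP}. Now let $\varepsilon\to0$.
\end{proof}

The two claims and \eqref{eq:split} give $\ell(\bdy S)\leq4\abs{\chi(R)}+6\abs{\chi(S')}\leq6\abs{\chi(S)}$.
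\end{proof}

\section{Sweepouts and strongly irreducible surfaces}\label{sec:sweep}

In this section we prove Theorem \ref{thm:si}. Let $S$ be as in that theorem. Fix a product neighborhood $S\times[0,1]$, with height function $h$ increasing toward the upper side, and write $S_t=S\times\{t\}$. An essential loop or arc in $S_t$ is an \emph{upper curve} if $S_t$ has a compressing or $\bdy$--compressing disk along it on the upper side. Define \emph{lower curves} similarly. By hypothesis, the projections to $S$ of an upper curve and a lower curve always intersect.

We keep the levels $S_t$ fixed, and move the polyhedral decomposition by smooth ambient isotopies of $X_0$. Let $E$ be the union of its edges. A component of the intersection of a transverse level with a face can fail to be normal in two ways:
\begin{itemize}
\item[(I)] it is a loop, or an arc with both ends on one cusp side;
\item[(II)] it is an arc with both ends on one edge, or an arc joining an edge to an adjacent cusp side.
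\end{itemize}
In each case the component cuts off a \emph{face disk}. This disk misses $E$ in type I, and meets $E$ in a single segment $\beta$ in type II.

\begin{define}
An \emph{upper defect} of $S_t$ is either a component of type I that is an upper curve, or a component of type II for which the interior of $\beta$ lies entirely on the upper side of $S_t$. \emph{Lower defects} are defined similarly.
\end{define}

\begin{lemma}\label{lem:nodefect}
If some transverse level $S_t$ has no defect, then $\ell(\bdy S)\leq6\abs{\chi(S)}$.
\end{lemma}

\begin{proof}
There are no components of type II, since one with a smallest face disk would be a defect. Suppose that some component of type I is essential in $S_t$, and choose one with a smallest face disk. The other intersections of this disk with $S_t$ are inessential in $S_t$, and can be removed by cut and paste. So the component is an upper or lower curve, contrary to hypothesis.

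Thus all components of type I are inessential. Surger $S_t$ along their face disks, smallest first. Each surgery splits off a sphere or a disk, which we discard. Since $\bdy X_0$ is incompressible, this changes neither the topological type of the surface nor the homotopy classes of its boundary curves.

Finally, compress the pieces inside the polyhedra until they are disks and spheres, and discard all sphere components. The result is a normal surface $S^*$ with $\ell(\bdy S^*)=\ell(\bdy S)$ and $\abs{\chi(S^*)}\leq\abs{\chi(S)}$. Apply Theorem \ref{thm:normal} to its components.
\end{proof}

Theorem \ref{thm:si} is now a consequence of the following lemma.

\begin{lemma}\label{lem:thin}
After an isotopy of the decomposition, some transverse level has no defect.
\end{lemma}

\begin{proof}
A \emph{position} consists of an isotopic copy of the decomposition and heights $0<a<b<1$, such that $S_a$ has a lower defect of type I and $S_b$ has an upper defect of type I. We allow an edge to be \emph{horizontal}, that is, contained in a level. The other edges are generic with respect to $h$. Their critical points and endpoints in $S\times[a,b]$ are called \emph{events}. Events and horizontal edges occur at distinct heights, different from $a$ and $b$.

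We will use the following observation.
\begin{itemize}
\item[$(*)$] Let $D_-,D_+$ be disjoint or nested embedded disks that miss $E$, each meeting $\bdy X_0$ in at most one boundary arc. Then the decomposition can be isotoped, fixing $E$, so that $D_-$ and $D_+$ lie in faces.
\end{itemize}
Indeed, each component of $D_-\cup D_+$ can be shrunk and carried into a face in the complement of $E$, and we apply the inverse isotopy to the decomposition. Applying $(*)$ to disks on the lower side of $S_a$ and the upper side of $S_b$ shows that positions exist.

The events divide $[a,b]$ into intervals. The \emph{weight} of an interval is the number of points in which one of its levels meets the non-horizontal edges. Adjacent intervals have different weights. Choose a position that minimizes the largest weight and, subject to that, the number of intervals of largest weight. Let $(c,d)$ be such an interval.

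By rotating the faces about each horizontal edge, we make them transverse to the level along that edge. Passing that level then only creates or destroys normal arcs parallel to the edge, so it does not affect the defects. We may also assume that the levels have finitely many tangencies with faces and cusp sides, all at distinct heights that differ from those of events and horizontal edges. Suppose, for a contradiction, that every transverse level in $(c,d)$ has a defect.

The levels just above $c$ have a lower defect. If $c=a$, this holds by definition. Otherwise the weight increases at $c$, so the event there is a minimum of an edge, or an endpoint from which an edge ascends. As the dihedral angles are less than $\pi$, some face ascends from the minimum, or some cusp side ascends from the endpoint. This gives a small lower defect of type II. Similarly, the levels just below $d$ have an upper defect.

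Hence there is a height $t_0\in(c,d)$, not that of a horizontal edge, such that the levels just below $t_0$ have a lower defect and those just above have an upper defect. The level $S_{t_0}$ has at most one tangency.

Choose a vector field $\xi$ near $S_{t_0}$ with $dh(\xi)=1$, which is tangent to $E$ and to $\bdy X_0$, and transverse to the faces away from $E$. To construct it, note that transversality is automatic at the tangency. Co-orient the faces compatibly with this. Elsewhere, take a field tangent to the faces and add a horizontal push toward their positive sides. A short flow line of $\xi$ outside $E$ meets the faces at most once.

Take heights $t_-<t_0<t_+$ close to $t_0$, a lower defect $\alpha_-\subset S_{t_-}$, and an upper defect $\alpha_+\subset S_{t_+}$. Their projections along $\xi$ to $S_{t_0}$ are disjoint, except possibly for common endpoints on $E$. There are three cases.

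\smallskip
\emph{Both defects have type I.} Then an upper curve is disjoint from a lower curve, a contradiction.

\smallskip
\emph{Exactly one has type II.} By symmetry, say it is $\alpha_-$. Isotope $E$ across the face disk, replacing the segment $\beta_-$ by $\alpha_-$. Then raise $\alpha_-$ along $\xi$ to just above $t_+$, shortening the adjacent strands of $E$. No weight in $[a,t_+]$ increases. The weight drops throughout $(c,t_+)$, because $\beta_-$ met every level in $(c,t_-)$.

The new part of $E$ is disjoint from the old faces, except at its endpoints on the old edges. So the new $E$ misses the face disk of $\alpha_+$ and the face disk of the lower curve in $S_a$. These two disks are disjoint or nested. By $(*)$, we get a position with heights $a$ and $t_+$. It has smaller complexity, a contradiction.

\smallskip
\emph{Both defects have type II.} The segments $\beta_-$ and $\beta_+$ are disjoint, hence so are the two face disks. Isotope $E$ across both disks. Then, using $\xi$, raise $\alpha_-$ to height $t_+$ while lowering $\alpha_+$ to height $t_-$. This is an isotopy of $E$, because the projections have disjoint interiors. If they share an endpoint, the strand of $E$ between the two arcs shrinks to a point and reappears reversed. They cannot share two endpoints, since edges are arcs.

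No weight increases, and the weight drops on $(c,t_-)$ and $(t_+,d)$. It also drops on $(t_-,t_+)$ if either arc has an unshared endpoint on $E$. The only remaining possibility is that both arcs run from $\bdy X_0$ to a shared endpoint. Then we stop the isotopy when they reach the same height. The entire edge becomes horizontal, and again the weight drops on all of $(c,d)$.

As before, the new $E$ misses the old face disks of the curves in $S_a$ and $S_b$. A small perturbation of the non-horizontal edges, followed by $(*)$, gives a position of smaller complexity. This is again a contradiction.
\end{proof}

\section{Core curves and Heegaard surfaces}\label{sec:core}

In this section we assume $\ell(s_i)>6g$ for all $i$. We regard $M$ as the compact manifold $X_0\cup V$, where $V=V_1\cup\dots\cup V_k$ is the union of the filling solid tori. Fix one core, say $\gamma=\gamma_1$.

The hypothesis enters through one computation. Suppose that $Y\subset X_0$ is a surface with $n\geq2$ meridians of $V$ among its boundary curves, and that $\abs{\chi(Y)}\leq2g-2+n$. Since $(g-1)(n-2)\geq0$, we have
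\begin{equation}\label{eq:count}
\ell(\bdy Y)>6gn\geq6(2g-2+n)\geq6\abs{\chi(Y)}.
\end{equation}

For a closed surface $F$, let $\chi_-(F)$ be the sum of $\abs{\chi}$ over the components that are not spheres. Let $\calS$ be the set of closed colored surfaces $F\subset M$, possibly empty or disconnected, such that $\chi_-(F)\leq2g-2$ and $\gamma$ is \emph{not} isotopic into $F$. By a \emph{surgery} on $F$ we mean a compression along a disk whose boundary need not be essential; the neighborhood of the disk changes color. The set $\calS$ is closed under isotopy and surgery, because a curve on the surgered surface can be slid off the new disks.

The next proposition assigns to each surface in $\calS$ a side on which $\gamma$ lies, even when the surface intersects $\gamma$.

\begin{prop}\label{prop:side}
There is a function $\sigma\colon\calS\to\{\text{upper},\text{lower}\}$ with the following properties.
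\begin{enumerate}
\item If $F$ misses $V$, then $\sigma(F)$ is the color of $\gamma$.
\item $\sigma$ is unchanged by isotopy, by surgery, and by deleting a sphere that bounds a ball while recoloring the ball.
\item If $F_1,F_2\in\calS$ and their colorings agree outside a collar of $\bdy M$, then $\sigma(F_1)=\sigma(F_2)$.
\end{enumerate}
\end{prop}

We first define $\sigma(F)$ as a set of colors. Call $F\in\calS$ \emph{meridional} if it meets $V$ in meridian disks, and write $F^\circ=F\cap X_0$. Because $F$ is colored, it meets each $V_i$ in an even number of disks. If there are $n$ disks in all, then $F^\circ$, with its sphere components omitted, has $\abs{\chi}\leq2g-2+n$.

A component of $F^\circ$ is \emph{trivial} if it lies in a ball in $X_0$, or is a boundary-parallel annulus. To \emph{discard} it, delete the corresponding component of $F$, and exchange the colors in the region that it cuts off. This is the region inside the ball, or the one containing the product region of the annulus.

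Starting with $F$, discard all trivial components. Then repeatedly make the following \emph{move}: compress along a disk in $X_0$ whose boundary is essential in $F^\circ$, and discard all trivial components. A move replaces a component by components of smaller genus, or of the same genus with fewer boundary curves. So the process stops. By Theorem \ref{thm:AL} and \eqref{eq:count}, the final surface misses $V$. Thus $\gamma$ has a color at the end. Let $\sigma(F)$ be the non-empty set of colors that can arise in this way.

Since $X_0$ is irreducible, any surgery in $X_0$ amounts to a move or an isotopy once trivial components are discarded. Hence
\begin{equation}\label{eq:mono}
\sigma(F')\subset\sigma(F)\quad\text{if $F'$ is obtained from $F$ by surgeries in $X_0$.}
\end{equation}

\begin{lemma}\label{lem:collar}
Let $N$ be a regular neighborhood of $V\cup\bdy M$, and let $N_1$ be its component containing $\gamma$. Let $F_1,F_2\in\calS$ be meridional surfaces, transverse to $\bdy N$, that agree with their colorings outside $N$. Suppose that each essential curve in which they meet $\bdy N_1$ is a meridian or a longitude. Then $\sigma(F_1)\cap\sigma(F_2)\neq\emptyset$.
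\end{lemma}

\begin{proof}
Longitudes do not occur, since they are isotopic to $\gamma$. By \eqref{eq:mono}, we may surger the common part of the surfaces until it is incompressible in the exterior of $N$, which is a copy of $X_0$. Let $Y$ be the union of those components of the common part that have boundary and are neither disks nor boundary-parallel annuli. Let $n$ be the number of meridians in $\bdy Y$.

A disk component of $F_1\smallsetminus Y$ consists of pieces in $N$ and pieces parallel into $N$. Its boundary is therefore null-homotopic in $N$, and must be a meridian. It follows that $\abs{\chi(Y)}\leq\chi_-(F_1)+n\leq2g-2+n$. The coloring shows that $Y$ has an even number of boundary curves on $\bdy N_1$. By Theorem \ref{thm:AL} and \eqref{eq:count}, this number is zero.

Thus only boundary-parallel disks and annuli of the common part meet $\bdy N_1$. Push $\bdy N_1$ outward across them. This gives a torus $T$, parallel to $\bdy V_1$, which misses both surfaces and has the same color for both.

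As $T$ is incompressible, we can choose all subsequent moves on $F_1$ or $F_2$ to avoid it, and discarding trivial components never changes its color. The final surface has no component between $T$ and $\bdy V_1$. Indeed, such a component would be an incompressible torus parallel to $\bdy V_1$, and would contain a curve isotopic to $\gamma$. So the color of $T$ belongs to both $\sigma(F_1)$ and $\sigma(F_2)$.
\end{proof}

The proof of the next lemma is an induction of the kind used in Newman's diamond lemma.

\begin{lemma}\label{lem:unique}
For every meridional $F\in\calS$, the set $\sigma(F)$ has one element.
\end{lemma}

\begin{proof}
Suppose not. Since sequences of moves terminate, there is an $F$ without trivial components such that $\sigma(F)$ has two elements, but any move leaves only one. Thus each compressing disk $D$ for $F^\circ$ has a well-defined \emph{outcome} $\sigma(F/D)$, where $F/D$ is the compressed surface, and both outcomes occur.

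Disjoint disks have the same outcome, by \eqref{eq:mono} applied to the result of both surgeries. Any two compressing disks on the same side are joined by a chain of such disks in which consecutive ones are disjoint. This is the usual innermost circle and outermost arc argument; see \cite[Section 2]{BDS}. Consequently, $F^\circ$ compresses on both sides, the upper disks all have one outcome, and the lower disks all have the other.

The surface $F$ meets $V$, since otherwise the color of $\gamma$ would never change. By Theorem \ref{thm:si} and \eqref{eq:count}, $F^\circ$ is not $\bdy$--strongly irreducible. So there are disjoint compressing or $\bdy$--compressing disks $D_+,D_-$ on opposite sides.

To each $\bdy$--compressing disk $D$ we associate a compressing disk $\overline D$ on the same side, lying in an arbitrarily small neighborhood of $D\cup\bdy V$. The arc $D\cap\bdy V$ lies in an annulus $A$ of $\bdy V\smallsetminus F$. If it cuts off a disk from $A$, form $\overline D$ from that disk and $D$. If it spans $A$, form $\overline D$ from two copies of $D$ and the rest of $A$. In the first case, $\bdy\overline D$ is essential because $D\cap F$ is essential. In the second, it is essential because $F^\circ$ has no annulus components. If $D$ is already a compressing disk, set $\overline D=D$.

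If either of $D_\pm$ is a compressing disk, then $\overline D_+$ and $\overline D_-$ can be chosen disjoint. This is impossible, as their outcomes differ.

Otherwise, let $N$ be a regular neighborhood of $V\cup\bdy M\cup D_+\cup D_-$ that contains $\overline D_\pm$. It is also a regular neighborhood of $V\cup\bdy M$. The surfaces $F/\overline D_+$ and $F/\overline D_-$ agree outside $N$. The curves $F\cap\bdy N_1$ are obtained from meridians by at most two band moves, performed in different annuli. Some meridian crosses these bands at most once in total, and so meets the new curves in at most two points. As the number of essential curves is even, they are meridians or longitudes. By Lemma \ref{lem:collar}, $\overline D_+$ and $\overline D_-$ have the same outcome, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:side}]
A surface transverse to the cores becomes meridional when $V$ is shrunk, so Lemma \ref{lem:unique} defines $\sigma$ for it. A generic isotopy has finitely many tangencies with the cores. At each of them, the surface with two more intersections is turned into the other by a surgery in $X_0$, followed by discarding a boundary-parallel annulus. By \eqref{eq:mono}, $\sigma$ is an isotopy invariant, and so is defined on all of $\calS$.

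Property (1) is immediate. A surgery disk, a ball, or a collar of $\bdy M$ can be moved off $V$ by an ambient isotopy. Thus (2) follows from \eqref{eq:mono} and the definition of $\sigma$, and (3) follows from Lemma \ref{lem:collar}.
\end{proof}

We apply this to generalized Heegaard splittings, in the conventions of \cite[Section 3]{La2}. Such a splitting cuts $M$ along separating surfaces $F_j=W_j\cap W_{j+1}$ into pieces $W_1,\dots,W_{2m}$, each a disjoint union of compression bodies. The \emph{odd} surfaces are $F_{2j-1}=\bdy_+W_{2j-1}=\bdy_+W_{2j}$. The \emph{even} surface $F_{2j}$ is the part of $\bdy_-W_{2j}$, and also of $\bdy_-W_{2j+1}$, that lies in the interior of $M$. The case $m=1$ is an ordinary Heegaard splitting, so the next theorem contains Theorem \ref{thm:main}\eqref{i:level}.

\begin{theorem}\label{thm:general}
Suppose that $\ell(s_i)>6g$ for all $i$, and that the odd surfaces of a generalized Heegaard splitting of $M$ all have $\chi_-\leq2g-2$. Then each core $\gamma_i$ is isotopic into an odd surface.
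\end{theorem}

\begin{proof}
Set $F_0=F_{2m}=\emptyset$, and color $F_j$ so that $W_1\cup\dots\cup W_j$ is lower. If the conclusion fails for $\gamma$, then every odd surface belongs to $\calS$. Each of $F_{2j-2}$ and $F_{2j}$ is obtained from $F_{2j-1}$ by surgery and isotopy, followed by deleting spheres that bound balls and tori parallel to $\bdy M$. By Proposition \ref{prop:side}, $\sigma(F_0)=\sigma(F_{2m})$. But all of $M$ is upper for $F_0$ and lower for $F_{2m}$.
\end{proof}

\section{Completing the proof}\label{sec:finish}

It remains to move the cores into the spines of the compression bodies. We follow \cite[Section 5]{FP}. The gain in the constant comes from counting both of the boundary curves created by cutting a surface along a core. We use three known results.
\begin{enumerate}
\item[(a)] Filling any set of cusps of $X$ along slopes longer than $6$ gives a hyperbolic manifold. This is the $6$--Theorem \cite{Agol,La1} together with geometrization.
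\item[(b)] An irreducible Heegaard surface $\Sigma$ is the amalgamation of a generalized splitting whose even surfaces are incompressible, and whose odd surfaces are strongly irreducible and have $\chi_-\leq\chi_-(\Sigma)$ \cite{ST}. The result of amalgamation is independent of all choices, up to isotopy. See \cite[Theorem 3.4 and Proposition 3.1]{La2}.
\item[(c)] Let $H$ be a strongly irreducible Heegaard surface. If a simple closed curve on $H$ bounds an embedded disk transverse to $H$, then it bounds a disk in one of the two compression bodies. This is Scharlemann's No Nesting Lemma \cite{Sch}.
\end{enumerate}
Here a Heegaard surface is \emph{strongly irreducible} if it has no disjoint compressing disks on opposite sides.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part \eqref{i:level} is a case of Theorem \ref{thm:general}. For part \eqref{i:core}, by induction on $k$ it suffices to isotope $\Sigma$ to a Heegaard surface of $M'=X(s_1,\dots,s_{k-1})$. Both $M$ and $M'$ are hyperbolic by (a). A reducible splitting of $M$ is therefore stabilized, and stabilizations can be performed in $M'$. So we may assume that $\Sigma$ is irreducible.

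Take the generalized splitting given by (b). By Theorem \ref{thm:general}, we may isotope it so that $\gamma_k$ lies on a component $H$ of an odd surface. This is a strongly irreducible Heegaard surface of a submanifold $W$ whose boundary is incompressible in $M$. Since $\bdy M'$ is incompressible, $\gamma_k$ is essential in $H$. Let $H'=H\cap M'$ be the complement of an annular neighborhood of $\gamma_k$. Its boundary consists of two parallel copies of a longitude $\lambda$ of $s_k$.

Choose a maximal family of disjoint compressing disks for $H'$ in $W$ with non-parallel boundaries. By strong irreducibility, they all lie in one of the two compression bodies, which we call $A$. Let $S$ be the result of compressing $H'$ along them.

The surface $S$ is incompressible in $M'$. Otherwise it has a compressing disk, which can be taken to lie in $W$, with boundary on $H'$ and disjoint from the family. By (c), this boundary bounds a disk on one side of $H$. That disk can be made disjoint from the family, contradicting maximality.

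Let $Y$ be the union of the one or two components of $S$ that have boundary. Neither is a disk, and $\abs{\chi(Y)}\leq2g-2$. Isotope $Y$ in $M'$ to minimize the number $r$ of its intersections with $\gamma_1\cup\dots\cup\gamma_{k-1}$. As $M'$ is irreducible, $Y\cap X_0$ is then incompressible. If none of its components is a boundary-parallel annulus, Theorem \ref{thm:AL} gives
$$2\ell(\lambda)+6r\leq\ell\big(\bdy(Y\cap X_0)\big)\leq6(2g-2+r).$$
This says that $\ell(\lambda)\leq6(g-1)$, contrary to hypothesis. Hence $Y$ is an annulus parallel into $\bdy V_k$.

Restoring the annular neighborhood of $\gamma_k$ to $Y$ gives a torus. This torus bounds a solid torus $U\subset M$ whose core is isotopic to $\gamma_k$. It is also the positive boundary of a compression body $A'$ cut from $A$ by our disks. Since the torus is compressible in $M$, it is not parallel into $\bdy W$. So $A'$ is a solid torus. As $M$ is not a union of two solid tori, $A'=U$.

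Therefore $\gamma_k$ is isotopic to a loop in a spine of $A$, disjoint from $\bdy_-A$. Amalgamation only extends the edges of a spine that end on the negative boundary, so this loop survives in a spine of one side of the amalgamated surface. By (b), that surface is isotopic to $\Sigma$. Removing a neighborhood of the loop from that side leaves a compression body. Thus $\Sigma$ is isotopic to a Heegaard surface of $M'$.
\end{proof}

\section{Sharpness of the bounds}\label{sec:examples}

We build examples from regular ideal octahedra, using the doubling construction of Costantino and Thurston \cite{CT}. Color the faces of an octahedron black and white in checkerboard fashion. Truncate it along the symmetric horoballs that are tangent at the midpoints of its edges. Each of the six cusp polygons is a unit square. Its \emph{strand} is the unit segment joining the midpoints of its two black sides.

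Glue the black faces of $n$ octahedra in pairs by isometries, so that the result is connected and orientable. After truncation we get a handlebody $H$ of genus $n+1$, in which the black faces are properly embedded disks. The strands join up to form closed curves on $\bdy H$, of total length $6n$. The cusp squares form annular neighborhoods of these curves.

Let $X$ be the double along the white faces. All dihedral angles are right angles, so $X$ is a complete hyperbolic manifold, and the horoballs give disjoint cusp neighborhoods. A curve of length $L$ gives a cusp whose torus is an $L\times2$ rectangle. One side is the curve itself. The other, denoted $m$, is the double of an arc across its annulus. Folding the double gives a surjection $\pi_1X\to\pi_1H$ that kills $m$. Filling along $m+q\cdot(\text{curve})$ has the effect of gluing the two copies of the annulus by $q$ Dehn twists.

\begin{lemma}\label{lem:gluing}
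For every $n\geq2$, the gluing can be chosen so that the strands form a single curve. For every $n\geq3$, it can be chosen so that they form two curves $\mu$ and $\alpha$, where $\alpha$ has length $4$ and $\mu$ crosses some black face exactly once.
\end{lemma}

\begin{proof}
Number the black faces of an octahedron $1,2,3,4$. Write $ij$ for the corner of face $i$ at the vertex that it shares with face $j$, so that a strand joins $ij$ to $ji$. An orientation orders the corners cyclically as
$$(12,13,14),\quad(21,24,23),\quad(31,32,34),\quad(41,43,42).$$
Call a bijection between the corners of two black faces \emph{positive} if it preserves the cyclic orders, and \emph{negative} otherwise. Negative gluings give an orientable result. The table lists three ways of joining face $1$ to face $2$, and the resulting connections between the other corners.
$$
\begin{array}{c|c|c|c|c}
&\text{image of }(12,13,14)&\text{sign}&\text{connections}&\text{closed curves}\\ \hline
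\text{A}&(23,24,21)&-&31\sim42,\ 32\sim41,\ 34\sim43&0\\
\text{B}&(24,23,21)&+&31\sim32,\ 41\sim42,\ 34\sim43&0\\
\text{C}&(21,24,23)&+&31\sim42,\ 32\sim41,\ 34\sim43&1
\end{array}
$$

A \emph{block} is an oriented union of octahedra with two free black faces, whose corners are joined by the strands according to a positive bijection. Any positive bijection between two black faces can be realized by inserting a chain of any odd number of blocks between them, using only negative gluings. Indeed, all the gluings but the last can be chosen freely, and the last is then forced to be negative.

One octahedron with gluing A is a block, which we call \emph{standard}. In it, the path from $32$ to $41$ has length $3$ and crosses the glued face twice. The path from $31$ to $42$ crosses that face once.

To make a \emph{special} block, take another octahedron and realize the bijection C by a standard block, placed so that its path of length $3$ joins $12$ to $21$. The special block has two octahedra and contains one closed curve $\alpha$, of length $4$. This curve accounts for two of the three crossings of the glued face of the standard block.

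Now take one octahedron, and join face $3$ to face $4$ by the positive bijection $(31,32,34)\mapsto(41,43,42)$, using an odd number of standard blocks. Join face $1$ to face $2$ either directly by A, or by B using one standard block. The table shows that in both cases the strands form a single curve. The first choice gives all even $n\geq2$, and the second gives all odd $n\geq3$. Replacing one standard block by a special block increases $n$ by one, and proves the second assertion.
\end{proof}

We will twice use the fact that a surjection from a free group of rank $g$ to itself is injective.

\begin{proof}[Proof of Theorem \ref{thm:sharp}\eqref{i:sharp-long}]
For $g\geq3$, take $n=g-1$ and a gluing with a single curve $\lambda$. Then $X$ has one cusp, and $\ell(\lambda)=6(g-1)$. Let $s=m+q\lambda$ with $q\geq2$. The longitudes of $s$ are the slopes $jm+(1+jq)\lambda$, so $\lambda$ is the shortest. The manifold $X(s)$ is a union of two copies of $H$, and so has a Heegaard surface of genus $g$.

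If $X$ had a Heegaard surface of genus $g$, one side would be a handlebody. Then $\pi_1X$ would be a quotient of a free group of rank $g$. It also maps onto the free group $\pi_1H$ of rank $g$, so it would be free. This is false, as it contains $\ZZ^2$.

For $g=2$, let $X$ be the complement of the $(3,3,3)$ pretzel knot. Adams et al.\ \cite{Adams} show that its Seifert longitude $\lambda$ has length $6$ on the maximal cusp. For large $q$, this is the shortest longitude of the slope $1/q$. The standard genus one Seifert surface has handlebody complement. So the boundary of its neighborhood is a genus two Heegaard surface of $S^3$ that contains the knot, with framing $\lambda$. Hence every $1/q$ surgery has a Heegaard surface of genus two. On the other hand, the double branched cover has first homology $\ZZ/3\oplus\ZZ/9$. Thus $\pi_1X$ maps onto $(\ZZ/3)^2\rtimes\{\pm1\}$, which needs three generators, and $X$ has no Heegaard surface of genus two.
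\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\eqref{i:sharp-mer}]
Take $n=g$ and a gluing with two curves $\mu,\alpha$ as in Lemma \ref{lem:gluing}. Write $m_1,m_2$ for the other sides of the two cusp rectangles. Let $s_1=\mu$, which has length $6g-4$. Let $s_2=m_2+q\alpha$, where $q$ is even and large enough that $\ell(s_2)>6g$.

The curve $\mu$ crosses a disk of $H$ once. So attaching a $2$--handle to $H$ along $\mu$ gives a handlebody $J$ of genus $g$. The manifold $M=X(s_1,s_2)$ is a union of two copies of $J$, hence has a Heegaard surface of genus $g$.

Suppose that $\gamma_1$ lies on some genus $g$ Heegaard surface of $M$. That surface cuts $M'=X(s_2)$, the exterior of $\gamma_1$, into two genus $g$ handlebodies $U_-$ and $U_+$. Each meets $\bdy M'$ in an essential annulus. Let $F_\pm$ be the result of pushing $\bdy U_\pm$ into $U_\pm$. Color the inside of $F_-$ lower and the inside of $F_+$ upper. After an isotopy, these two colored surfaces agree outside a collar of $\bdy M'$.

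We apply Proposition \ref{prop:side} to the filling $M'$ of $X$ and its core $\gamma_2$. Suppose that both of $F_\pm$ belong to $\calS$. Shrinking each handlebody toward a spine disjoint from $\gamma_2$ shows that $\sigma(F_-)$ is upper and $\sigma(F_+)$ is lower. This contradicts part (3) of the proposition. So $\gamma_2$ is isotopic in $M'$ into one of these surfaces, say $F_-$. After an ambient isotopy, $U_+$ then misses $\gamma_2$, and we may regard it as a subset of $X$.

Let $\rho\colon\pi_1X\to\pi_1H\to\pi_1J$ be the natural surjection. It kills $\mu$, $m_1$ and $m_2$. Because $q$ is even, the induced surjection onto $H_1(J;\ZZ/2)=(\ZZ/2)^g$ factors through $\pi_1M$. Since $\pi_1U_+$ maps onto $\pi_1M$, its image under $\rho$ is a free group of rank at least $g$. Therefore $\pi_1U_+\to\pi_1J$ is injective. But the core of the annulus $U_+\cap\bdy M'$ is nontrivial in $\pi_1X$ and is killed by $\rho$. This contradiction completes the proof.
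\end{proof}

\end{document}
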